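\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\setlist{itemsep=0pt, topsep=3pt}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Ent}{\mathbf{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title{Lower and Upper Bounds on the Integrality Gap\\ of Flow LP for Directed Steiner Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Directed Steiner Tree (DST) problem asks for a cheapest subgraph of an $n$-vertex directed graph in which a root reaches $k$ given terminals. Its flow LP relaxation has integrality gap $\Omega(n^{0.0418})$ [Li--Laekhanukit, SODA'22], and $\Omega(\sqrt k)$ on instances of size exponential in $\sqrt k$ [Zosin--Khuller, SODA'02].

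We raise the first bound to $\Omega(n^{0.1046})$, using instances built from random lattices. The same construction gives a gap of $\Omega(k^{1/2-\epsilon})$ on instances of size polynomial in $k$, for every $\epsilon>0$, and a gap of $\Omega(\sqrt k)$ on instances of quasi-polynomial size. In the other direction, we show that the gap is always $O(\sqrt k)$, and that no polynomial-size family attains $\Omega(\sqrt k)$. Thus $k^{1/2-\epsilon}$ is the best possible form of a bound at polynomial size. We also show that the gap is $O(n^{3/7}\log n)$, so the optimal exponent of $n$ is strictly smaller than that of $k$.
\end{abstract}

\section{Introduction}

Connecting a source to a set of clients at minimum cost is a basic task of network design. In directed graphs it is the \emph{Directed Steiner Tree} (DST) problem. An instance consists of a directed graph $G=(V,E)$ with $n=|V|$, costs $c\in\Real_{\ge0}^E$, a root $r$, and a set $K\subseteq V\setminus\{r\}$ of $k$ terminals. A solution is a subgraph in which all terminals are reachable from $r$, and we want one of least cost. Every minimal solution is an arborescence rooted at $r$.

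DST can be approximated within $O(k^\epsilon)$ in polynomial time \cite{Zel97,CCC99}, and within $O(\log^2k/\log\log k)$ in quasi-polynomial time \cite{GLL19,GN20}. A long-standing question is whether a poly-logarithmic ratio is possible in polynomial time. One obstacle is the weakness of the natural flow relaxation. Zosin and Khuller \cite{ZK02} proved that its integrality gap is $\Omega(\sqrt k)$, on graphs with $\exp(\Theta(\sqrt k\log k))$ vertices. Li and Laekhanukit \cite{LL22} obtained the first bound that is polynomial in the size of the graph, namely $\Omega(n^{0.0418})$. To our knowledge this is the best previous bound in terms of $n$.\footnote{The result of Li and Laekhanukit is quoted with the exponent $0.418$ in \cite{Lae24}; this appears to be a misprint.}

These results raise two questions. How large can the gap be as a function of $n$? And how many vertices are needed to bring it close to $\sqrt k$?

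\subsection{Our Results}

Our main result is a lower bound of $\Omega(n^{0.1046})$, on graphs with $7$ levels. On $5$-level graphs, the form used in \cite{ZK02,LL22}, we obtain $\Omega(n^{0.094})$. We also give $5$-level instances with gap $\Omega(k^{1/2-\epsilon})$ and size polynomial in $k$, and with gap $\Omega(\sqrt k)$ and size quasi-polynomial in $k$.

We complement these with upper bounds. The gap never exceeds $14\sqrt k$, so its worst-case order in terms of $k$ is $\sqrt k$. One might then expect the answer in terms of $n$ to be $n^{1/2-o(1)}$. This is false: the gap is $O(n^{3/7}\log n)$. More generally, any polynomial bound on $n$ in terms of $k$ pushes the exponent of $k$ strictly below $1/2$. We do not determine the exact exponent of $n$. The formal statements are Theorems~\ref{thm:main}, \ref{thm:k} and~\ref{thm:upper}.

The starting point for the lower bounds is the sufficient condition for a gap isolated in \cite[Section~3]{LL22}. There and in \cite{ZK02}, it is met by subsets of a ground set ordered by inclusion. We meet it with lattice points in a high-dimensional ball. The reason it holds is that averages of nearly orthogonal points of a ball lie in a ball of exponentially smaller volume. We then chain two such gadgets, arranging that no level of the graph contains the largest part of both.

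\subsection{Related Work}

Before \cite{LL22}, the best lower bound in terms of $n$ was poly-logarithmic \cite{HKK07}. The flow LP has gap $O(\log k)$ on quasi-bipartite graphs \cite{FKS16} and $O(\log^2k)$ on planar graphs \cite{CJK24}. On graphs with $L$ levels, relaxations of size $n^{O(L)}$ have gap $O(L\log k)$ \cite{Rot11,FKK14,PPS26}. See \cite{CJ26} for a recent account of the area.

Several of our tools come from elsewhere. The use of midpoints and convexity in high dimension goes back to Behrend \cite{Beh46}. It underlies the graphs with many large induced matchings of Ruzsa and Szemer\'edi \cite{RS78} and of Alon, Moitra and Sudakov \cite{AMS12}. Working with a random lattice modulo a sublattice, so that sums of codewords take few values, is an idea from lattice coding \cite{EZ04,NG11}. Our upper bounds use greedy covering by shallow trees, as in \cite{CCC99}. The $O(\sqrt k)$ bound is a short argument in the spirit of the junction tree bound of \cite{CEGS11}; we know no reference for it, but it may be folklore. The stronger bound applies entropy inequalities to conditionally independent copies, a device familiar from \cite{ZY98}.

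\section{The Flow LP Relaxation}
\label{sec:LP}

For $t\in K$, write $\calP_t$ for the set of simple paths from $r$ to $t$. The flow LP buys capacities $x_e$ that support one unit of flow to each terminal separately:
\begin{equation}
\label{FLP}\tag{FLP}
\begin{aligned}
\min\quad \sum_{e\in E}c_ex_e&\\
\text{s.t.}\quad \sum_{P\in\calP_t}f^t_P&=1 &&\forall t\in K,\\
\sum_{P\in\calP_t:\,e\in P}f^t_P&\le x_e &&\forall e\in E,\ t\in K,\\
x,f&\ge0.
\end{aligned}
\end{equation}
The integrality gap of an instance is the cost of an optimal tree divided by the value of \eqref{FLP}. We consider only feasible instances of positive value. Throughout, $\log$ has base $2$ and $\|\cdot\|$ is the Euclidean norm.

\begin{theorem}
\label{thm:main}
The integrality gap of \eqref{FLP} is $\Omega(n^{0.1046})$, even on $7$-level graphs. On $5$-level graphs it is $\Omega(n^{\delta})$, where $\delta=\frac{\log(4/3)}{\log(64/3)}>0.094$.
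\end{theorem}

\begin{theorem}
\label{thm:k}
There are families of $5$-level instances with $k\to\infty$ that have
\begin{enumerate}[label=(\alph*)]
\item gap $\Omega(k^{1/2-\epsilon})$ and $n\le k^{O(\epsilon^{-2}\log(1/\epsilon))}$, for any given $\epsilon\in(0,1/2)$;
\item gap $\Omega(\sqrt k)$ and $n\le\exp(O(\log^3k\,\log\log k))$.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{thm:upper}
The gap of every instance is at most $14\sqrt k$. For every integer $\ell\ge3$, it is also at most
\[
196\,\sqrt k\,\log(2k)\cdot\left(\frac{n}{k^{\ell/2}}\right)^{1/(\ell^2-2)}.
\]
\end{theorem}

\begin{coro}
\label{coro:upper}
The gap is $O(n^{3/7}\log n)$. If $n\le k^C$ with $C\ge 1$, it is $O(k^{1/2-1/(20C)}\log k)$.
\end{coro}
\begin{proof}
With $\ell=3$ the bound is $O(n^{1/7}k^{2/7}\log(2k))$, and $k\le n$. For the second claim take $\ell=\lceil4C\rceil\le5C$. Then $n/k^{\ell/2}\le k^{-\ell/4}$, so the last factor is at most $k^{-1/(4\ell)}$.
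\end{proof}

Hence the exponent of $k$ in the size bound of Theorem~\ref{thm:k}(a) must be $\Omega(1/\epsilon)$. Likewise, a gap of $\Omega(\sqrt k)$ requires $n\ge\exp(\Omega(\log^2k/\log\log k))$.

\paragraph*{Organization.} Section~\ref{sec:chain} defines gadgets and turns a sequence of them into a DST instance. Section~\ref{sec:lattice} builds gadgets from lattices and proves Theorems~\ref{thm:main} and~\ref{thm:k}. Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}.

\section{Chains of Zosin--Khuller Type Gadgets}
\label{sec:chain}

The following definition is a variant of the one in \cite[Section~3]{LL22}, without regularity assumptions. A \emph{gadget} consists of these objects.
\begin{enumerate}[label=(P\arabic*)]
\item Finite vertex sets $\calA$ and $\calB$, and a set $\calC$ of $q$ colors.
\item \label{P2} For each $t\in\calC$, a matching $M_t\subseteq\calA\times\calB$. All the matchings have the same size $s\ge1$. We put $E_H=\bigcup_tM_t$, and for $v\in\calB$ we put $K_v=\{t\in\calC: M_t\text{ covers }v\}$.
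\item \label{P3} A number $j\ge1$ and, for each $u\in\calA$, a set $J_u\subseteq\calC$ with $|J_u|\le j$, such that $|K_v\setminus J_u|\le1$ for all $(u,v)\in E_H$.
\end{enumerate}
We measure its quality by
\[
\alpha=\frac{qs}{|\calA|\,j}\qquad\text{and}\qquad\beta=\frac{qs}{|\calB|}.
\]

Take $h\ge1$ gadgets, and mark the objects of the $i$-th one with the index $i$. Their \emph{chain} is the following DST instance. Besides the root, it has the vertex sets
\begin{align*}
X_0&=\calA_1\times\dots\times\calA_h,\\
X_i&=\calC_1\times\dots\times\calC_{i-1}\times\calB_i\times\calA_{i+1}\times\dots\times\calA_h\qquad(1\le i\le h),\\
X_{h+1}&=\calC_1\times\dots\times\calC_h.
\end{align*}
The terminals are $K=X_{h+1}$, so $k=q_1\cdots q_h$. The root has an edge to each vertex of $X_0$. For $1\le i\le h+1$, there is an edge from $y\in X_{i-1}$ to $y'\in X_i$ when all of the following hold:
\begin{itemize}
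\item $(y_i,y'_i)\in E_{H_i}$, if $i\le h$;
\item $y'_{i-1}\in K_{y_{i-1}}$, if $i\ge2$;
\item $y_l=y'_l$ for all $l\notin\{i-1,i\}$.
\end{itemize}
Thus a path from $r$ to a terminal $t=(t_1,\dots,t_h)$ amounts to choosing, for each $l$, an edge $(u_l,v_l)\in E_{H_l}$ with $t_l\in K_{v_l}$. The path visits $(u_1,\dots,u_h)\in X_0$, and then $(t_1,\dots,t_{i-1},v_i,u_{i+1},\dots,u_h)\in X_i$ for $i=1,\dots,h$.

It is convenient to put the costs on vertices. Let $\xi_i=1/(s_i\cdots s_h)$ for $1\le i\le h$, and let $\xi_0=\xi_1$. For $0\le i\le h$, each vertex of $X_i$ costs
\[
c_i=\frac1{\xi_i|X_i|}.
\]
To obtain edge costs, we move the cost of a vertex of $X_0$ to its edge from the root. We split each vertex of $X_1,\dots,X_h$ into an entry and an exit, joined by an edge that carries its cost. All other edges are free. The resulting graph has $2h+3$ levels. For $h=1$ it has the $5$-level form of \cite{ZK02,LL22}.

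\begin{lemma}
\label{lemma:chain}
With $\beta_0=1$, the integrality gap of the chain is at least
\[
\frac1{h+1}\,\min_{0\le i\le h}\ \beta_i\,\alpha_{i+1}\cdots\alpha_h.
\]
\end{lemma}
\begin{proof}
To route one unit of flow to $t$, choose $(u_l,v_l)$ uniformly from $M_{t_l}$, independently for each $l$. Because each $M_{t_l}$ is a matching, the path visits any given vertex of $X_i$ with probability at most $\xi_i$, for $0\le i\le h$. So we may give capacity $\xi_i$ to the edges carrying the costs of $X_i$, and capacity $1$ to the free edges. This LP solution costs $h+1$.

Now let $T$ be an arborescence that reaches all terminals. For a terminal $t$, let $(u_l,v_l)_{l\le h}$ describe its path in $T$. Let $i$ be the largest index with $t_i\notin J_{u_i}$, or let $i=0$ if there is none. Charge $t$ to the vertex of $X_i$ on its path.

We claim that a vertex $y\in X_i$ is charged at most $j_{i+1}\cdots j_h$ times. The path to $y$ in $T$ is unique, and it determines $u_1,\dots,u_h$. If $i\ge1$, then $y$ also determines $t_1,\dots,t_{i-1}$ and $v_i$. By \ref{P3}, $t_i$ is then the only element of $K_{v_i}\setminus J_{u_i}$. For each $l>i$ we have $t_l\in J_{u_l}$, which leaves at most $j_l$ choices. This proves the claim.

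Since $k$ charges are made, the cost of $T$ is at least $\min_i kc_i/(j_{i+1}\cdots j_h)$. Substituting the definitions gives $kc_i/(j_{i+1}\cdots j_h)=\beta_i\alpha_{i+1}\cdots\alpha_h$.
\end{proof}

\section{Gap Instances from Lattices}
\label{sec:lattice}

The construction has three parameters: a dimension $d\ge2$, an integer $m\ge1$, and a real number $p\in(0,1)$. Set
\[
\lambda=\frac m{m+1},\qquad \sigma=\sqrt{1-p^2},\qquad \rho=\frac{\sqrt{m^2+2mp+1}}{m+1},\qquad Q=(\lambda\sigma)^{-d}.
\]
Since $\lambda<\rho<1$ and $\sigma<1$, we have $Q\ge Q\rho^d\ge1$. By Bertrand's postulate there is a prime $q$ with $2Q\le q\le4Q$. The colors will be the elements of $\Int_q$.

The only fact we need about lattices is the following case of Siegel's mean value theorem.

\begin{theorem}[Siegel \cite{Sie45}]
For all $d\ge2$ and $\nu>0$, there is a probability distribution on lattices $\Lambda\subseteq\Real^d$ of covolume $\nu$ such that $\Ex\,|S\cap(\Lambda\setminus\{0\})|=\vol(S)/\nu$ for every ball $S$, with any center and radius.
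\end{theorem}

Let $B$ be the closed unit ball about the origin. Put
\[
N=\frac{m^dQ}4=\frac14\left(\frac{m+1}\sigma\right)^d,
\]
and draw $\Lambda$ with covolume $\vol(B)/N$. A ball of radius $R$ then contains $NR^d$ nonzero lattice points in expectation. Given $\Lambda$, let $\phi:\Lambda\to\Int_q$ be a uniformly random homomorphism. Call a point $w\in B$ \emph{good} if
\begin{enumerate}[label=(G\arabic*)]
\item \label{G1} no $z\in\Lambda\setminus\{0\}$ satisfies both $\phi(z)=0$ and $\|w+mz\|\le1$;
\item \label{G2} no $z\in\Lambda\setminus\{0\}$ satisfies $\|w+(m+1)z-pw\|\le\sigma$;
\item \label{G3} at most $Q\rho^d$ points $z\in\Lambda\setminus\{0\}$ satisfy $\|w+mz\|\le\rho$.
\end{enumerate}

\begin{lemma}
\label{lemma:good}
For some $\Lambda$ and $\phi$, some translate $\Lambda'$ of $\Lambda$ contains at least $N/4$ good points.
\end{lemma}
\begin{proof}
Fix $w\in B$. We show that each condition fails with probability at most $1/4$.

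If $z\notin q\Lambda$, then $\phi(z)$ is uniform in $\Int_q$. So the expected number of such $z$ violating \ref{G1} is at most $Nm^{-d}/q$. Writing $z=qz'$, we see that the expected number of violating $z\in q\Lambda$ is $N(mq)^{-d}$. The two add up to at most $Q/(2q)\le1/4$.

The points violating \ref{G2} lie in a ball of radius $\sigma/(m+1)$, so their expected number is $1/4$. The expected number of points counted in \ref{G3} is $N(\rho/m)^d=Q\rho^d/4$. In all three cases Markov's inequality gives the claim.

Each $w\in B$ is therefore good with probability at least $1/4$. By Fubini's theorem, for some $\Lambda$ and $\phi$ the good points have volume at least $\vol(B)/4$. Translate $\Lambda$ by a uniformly random vector of a fundamental domain. The expected number of good points in the translate is their volume divided by the covolume, which is at least $N/4$.
\end{proof}

Fix $\Lambda$, $\phi$ and $\Lambda'$ as in the lemma. Let $W$ be the set of good points of $\Lambda'$, and let $s=|W|\ge N/4$. For $a\in\{m,m+1\}$, partition $\Lambda'\times\Int_q$ into the classes
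\[
[w,t]_a=\{(w+az,\ t+\phi(z)):z\in\Lambda\}.
\]
There are exactly $a^dq$ classes. Indeed, if we fix a representative of each of the $a^d$ cosets of $a\Lambda$ in $\Lambda'$, then each class contains exactly one pair whose first entry is a representative. The gadget is as follows.
\begin{itemize}
\item $\calA$ is the set of classes $[w,t]_m$, $\calB$ is the set of classes $[w,t]_{m+1}$, and $\calC=\Int_q$.
\item $M_t=\{([w,t]_m,[w,t]_{m+1}):w\in W\}$ for each $t\in\Int_q$.
\item If $u\in\calA$ is covered by some $M_t$, then $J_u=\{t':(y,t')\in u\text{ for some $y$ with }\|y\|\le\rho\}$. Otherwise $J_u=\emptyset$.
\end{itemize}

\begin{lemma}
\label{lemma:gadget}
With $j=2Q\rho^d$, these objects form a gadget. It satisfies
\[
2(\lambda\sigma)^{-d}\le q\le4(\lambda\sigma)^{-d},\qquad |\calA|=m^dq,\qquad|\calB|=(m+1)^dq,\qquad \alpha\ge\frac{\rho^{-d}}{32},\qquad\beta\ge\frac{\sigma^{-d}}{16}.
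\]
\end{lemma}
\begin{proof}
We begin with \ref{P2}. Suppose that $[w,t]_a=[w',t]_a$ for distinct $w,w'\in W$ and some $a\in\{m,m+1\}$. Then $w'=w+az$ with $z\ne0$ and $\phi(z)=0$. The point $w+mz$ lies on the segment from $w$ to $w'$, and hence in $B$. This contradicts \ref{G1}. So $M_t$ is a matching of size $s$.

For \ref{P3}, take an edge $(u,v)=([w,t]_m,[w,t]_{m+1})$ with $w\in W$. Then
\[
J_u=\{t+\phi(z):z\in\Lambda,\ \|w+mz\|\le\rho\},
\]
and \ref{G3} gives $|J_u|\le1+Q\rho^d\le j$. We show that $K_v\setminus\{t\}\subseteq J_u$. Let $t'\in K_v\setminus\{t\}$, so that $v=[w',t']_{m+1}$ for some $w'\in W$. There is a $z\in\Lambda$ with $w'=w+(m+1)z$ and $t'=t+\phi(z)$, and $z\neq0$ because $t'\ne t$. By \ref{G2},
\[
1-p^2<\|w'-pw\|^2\le1+p^2-2p\langle w,w'\rangle.
\]
Thus $\langle w,w'\rangle<p$, and therefore
\[
\|w+mz\|^2=\left\|\frac{w+mw'}{m+1}\right\|^2\le\frac{1+2mp+m^2}{(m+1)^2}=\rho^2.
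\]
This shows that $t'\in J_u$.

Finally, $s\ge m^dQ/16=(m+1)^d\sigma^{-d}/16$. Hence $\alpha=s/(m^dj)\ge\rho^{-d}/32$ and $\beta=s/(m+1)^d\ge\sigma^{-d}/16$.
\end{proof}

Applying Lemma~\ref{lemma:chain} with $h=1$ gives the following. The implied constants are absolute.

\begin{coro}
\label{coro:five}
For all $d$, $m$ and $p$ as above, there is a $5$-level instance with $k=\Theta((\lambda\sigma)^{-d})$ terminals, $n=\Theta((m+1)^dk)$ vertices, and integrality gap $\Omega(\max\{\rho,\sigma\}^{-d})$.
\end{coro}

It remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For five levels, take $m=1$ and $p=1/2$. Then $\lambda=1/2$ and $\rho^2=\sigma^2=3/4$. Corollary~\ref{coro:five} gives $n=\Theta((64/3)^{d/2})$ and a gap of $\Omega((4/3)^{d/2})=\Omega(n^\delta)$.

For seven levels, let $D$ be a positive integer, and chain the two gadgets with these parameters:
\[
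\begin{array}{c|cccccc}
i&d_i&m_i&p_i&\lambda_i&\sigma_i^2&\rho_i^2\\\hline
1&17D&2&0.48&2/3&0.7696&6.92/9\\
2&27D&1&0.576&1/2&0.668224&0.788
\end{array}
\]
We have $\rho_1<\sigma_1$, and
\[
2.226<17\ln\frac1{\sigma_1}<2.227,\qquad 3.216<27\ln\frac1{\rho_2},\qquad 5.442<27\ln\frac1{\sigma_2}<5.443.
\]
By Lemma~\ref{lemma:gadget}, both $\alpha_1$ and $\beta_1$ are $\Omega(e^{2.226D})$, while $\alpha_2=\Omega(e^{3.216D})$ and $\beta_2=\Omega(e^{5.442D})$. By Lemma~\ref{lemma:chain}, the gap is at least
\[
\tfrac13\min\{\alpha_1\alpha_2,\ \beta_1\alpha_2,\ \beta_2\}=\Omega(e^{5.442D}).
\]
The sets $X_0,X_1,X_2,X_3$ have sizes $2^{17D}k$, $3^{17D}k$, $2^{27D}k$ and $k$, where $k=q_1q_2$. Since $3^{17}<2^{27}$,
\[
n=O(2^{27D}q_1q_2)=O\!\left(\left(\frac{3}{2\sigma_1}\right)^{17D}\left(\frac4{\sigma_2}\right)^{27D}\right)=O(e^{52D}).
\]
The last step uses $17\ln\frac32<6.893$, $27\ln4<37.43$ and $6.893+2.227+37.43+5.443<52$. As $5.442/52>0.1046$, the gap is $\Omega(n^{0.1046})$.

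In both families, consecutive sizes differ by at most a constant factor. Adding isolated vertices therefore extends the bounds to all large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
Take $p=\sqrt{1-\lambda^2}$, so that $\sigma=\lambda<\rho$ and $k=\Theta(\lambda^{-2d})$. We have $p^2=(2m+1)/(m+1)^2\le2/m$, and hence
\[
\frac{\rho^2}{\lambda^2}=1+\frac{2p}m+\frac1{m^2}\le1+\frac4{m^{3/2}}.
\]
By Corollary~\ref{coro:five}, the gap is $\Omega\big(\sqrt k\cdot e^{-2d/m^{3/2}}\big)$.

For (a), fix $m=\lceil4/\epsilon^2\rceil$ and let $d$ grow. Since $k=q\ge(1+1/m)^{2d}\ge e^{d/m}$, we have $d\le m\ln k$. It follows that $e^{2d/m^{3/2}}\le k^{2/\sqrt m}\le k^\epsilon$ and $n=O((m+1)^dk)=O(k^{1+m\ln(m+1)})$.

For (b), take $m=i^2$ and $d=i^3$ for an integer $i\ge2$. Then $e^{-2d/m^{3/2}}=e^{-2}$, $\log k=\Theta(i)$ and $\log n=O(i^3\log i)$.
\end{proof}

\section{Upper Bounds on the Integrality Gap}
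\label{sec:upper}

Consider an arbitrary instance, and a solution $(x,f)$ of \eqref{FLP} with cost $Z>0$. Let $\dist$ denote the shortest-path distance under $c$. Among the subgraphs in which $r$ reaches at least one terminal, take one with the least cost per terminal reached. Write this least ratio as $\Gamma Z/k$. We first bound $\Gamma$, and then cover the terminals greedily.

The LP solution defines a random experiment. Choose $t_0\in K$ uniformly. Draw a path $P$ from the distribution $f^{t_0}$, conditioned on $c(P)\le2Z$. Before conditioning, the expected cost of the path is at most $Z$, so the condition has probability at least $1/2$. Hence $\Pr[e\in P\mid t_0]\le2x_e$ for every edge $e$.

Choose $\tau\in[0,1]$ uniformly and independently. For $b\ge1$, let $Y_b$ be the first vertex of $P$ from which the rest of $P$ costs at most $\tau Z/b$. Then
\begin{equation}
\label{eq:dist}
\dist(r,Y_b)\le2Z,\qquad\dist(Y_b,t_0)\le Z/b,\qquad\dist(Y_b,Y_{b'})\le Z/b\quad\text{for }b'\ge b.
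\end{equation}
Let $\pi_b(t\mid y)=\Pr[t_0=t\mid Y_b=y]$, and let $\Ent$ denote Shannon entropy. The next lemma says that $Y_b$ reveals little about the terminal when $b$ is small.

\begin{lemma}
\label{lemma:spread}
We have $\Ex\big[\max_t\pi_b(t\mid Y_b)\big]\le3b/k$ and $\Ent(t_0\mid Y_b)\ge\log(k/b)-2$.
\end{lemma}
\begin{proof}
Let $y\ne r$. The event $Y_b=y$ requires that $P$ enter $y$ by some edge $e$, and that $\tau Z/b$ fall in an interval of length $c_e$ determined by $P$. So for every $t$,
\[
\Pr[Y_b=y\mid t_0=t]\le\frac{2b}Z\sum_{e\text{ entering }y}c_ex_e.
\]
For $y=r$ we bound this probability by $1$. Summing over $y$ gives
\[
\Ex\big[\max_t\pi_b(t\mid Y_b)\big]=\frac1k\sum_y\max_t\Pr[Y_b=y\mid t_0=t]\le\frac{2b+1}k\le\frac{3b}k.
\]
By Jensen's inequality, $\Ent(t_0\mid Y_b)\ge\Ex[-\log\max_t\pi_b(t\mid Y_b)]\ge\log(k/(3b))$.
\end{proof}

\begin{lemma}
\label{lemma:sqrt}
$\Gamma\le7\sqrt k$.
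\end{lemma}
\begin{proof}
Take $b=\sqrt k$. By Lemma~\ref{lemma:spread}, some possible value $y$ of $Y_b$ has $\max_t\pi_b(t\mid y)\le3/\sqrt k$. So $\pi_b(\cdot\mid y)$ is supported on at least $\sqrt k/3$ terminals. Join $r$ to $y$, and $y$ to each of these terminals, by shortest paths. By \eqref{eq:dist}, the cost per terminal is at most $6Z/\sqrt k+Z/\sqrt k$.
\end{proof}

To go further, we show that a large $\Gamma$ forces sets $J_u$ much like those in \ref{P3}. We then show that such sets can exist only in a large graph.

\begin{lemma}
\label{lemma:entropy}
Let $\ell\ge3$ be an integer and let $\theta=\frac12-\frac{\ell}{2(\ell^2-2)}$. Then $\Gamma\le56\log(2k)\,n^{1/(\ell^2-2)}\,k^\theta$.
\end{lemma}
\begin{proof}
Note that $2/7\le\theta<1/2$. By Lemma~\ref{lemma:sqrt} we may assume $k\ge2$. Put $g=\Gamma/(7\log k)$, so that $g\le\sqrt k$ by the same lemma. We may also assume $g\ge1$, since otherwise the claim is immediate. Write $\kappa=\log k$ and $\gamma=\log g$.

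\medskip\noindent\emph{The sets $J_u$.} For a vertex $v$, let $K_v=\{t\in K:\dist(v,t)\le Zg/k\}$. For each $u$ with $\dist(r,u)\le2Z$, build $J_u$ as follows. Start from the empty set. While some $v$ has $\dist(u,v)\le Zg^2/k$ and $|K_v\setminus J_u|\ge g/\kappa$, add $K_v$ to $J_u$.

We can connect $J_u$ to the root by one path from $r$ to $u$ and, for each step, a path from $u$ to $v$ and paths from $v$ to the new terminals. A step costs at most $Zg\kappa/k+Zg/k\le2Zg\kappa/k$ per new terminal. Since $\Gamma=7g\kappa$, the definition of $\Gamma$ gives
\[
|J_u|\cdot\frac{7Zg\kappa}k\le2Z+|J_u|\cdot\frac{2Zg\kappa}k.
\]
Hence $|J_u|\le k/g$.

\medskip\noindent\emph{Resampling the terminal.} From now on, $u$ and $v$ denote the random vertices $Y_{k/g^2}$ and $Y_{k/g}$. Given $(u,v,t_0)$, draw $t_1,\dots,t_{\ell-1}$ independently from $\pi_{k/g}(\cdot\mid v)$. Conditioned on $v$ alone, the terminals $t_0,\dots,t_{\ell-1}$ are then independent and identically distributed. Let $\eta=\Ent(t_0\mid v)$. Lemma~\ref{lemma:spread} gives
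\begin{equation}
\label{eq:true}
\Ent(t_0\mid u)\ge2\gamma-2\qquad\text{and}\qquad\eta\ge\gamma-2.
\end{equation}

By \eqref{eq:dist}, we have $t_1\in K_v$ and $\dist(u,v)\le Zg^2/k$. The stopping rule for $J_u$ thus gives $|K_v\setminus J_u|<g/\kappa$. Using Lemma~\ref{lemma:spread} again,
\[
\Pr[t_1\notin J_u]\le\frac g\kappa\cdot\Ex\big[\max_t\pi_{k/g}(t\mid v)\big]\le\frac3\kappa.
\]
By first revealing whether $t_1\in J_u$, we obtain
\begin{equation}
\label{eq:copy}
\Ent(t_1\mid u)\le1+\log(k/g)+\frac3\kappa\cdot\kappa=\kappa-\gamma+4.
\end{equation}

\medskip\noindent\emph{Counting vertices.} For $1\le i<\ell$, we have $\Ent(t_1,\dots,t_i\mid u,t_0)\ge\Ent(t_1,\dots,t_i\mid u,v,t_0)=i\eta$. Therefore
\begin{align}
\Ent(t_0\mid t_1,\dots,t_i)&\ge\Ent(t_0\mid u,t_1,\dots,t_i)\nonumber\\
&=\Ent(t_0\mid u)+\Ent(t_1,\dots,t_i\mid u,t_0)-\Ent(t_1,\dots,t_i\mid u)\nonumber\\
&\ge\Ent(t_0\mid u)+i\eta-i\,\Ent(t_1\mid u).\label{eq:step}
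\end{align}
The mutual information between $v$ and $(t_0,\dots,t_{\ell-1})$ is at most $\Ent(v)\le\log n$. The terminals are exchangeable and $\Ent(t_0)=\kappa$, so the chain rule gives
\[
\log n\ge\Ent(t_0,\dots,t_{\ell-1})-\ell\eta=\kappa+\sum_{i=1}^{\ell-1}\Ent(t_0\mid t_1,\dots,t_i)-\ell\eta.
\]
Let $L=\binom\ell2$, and note that $L\ge\ell$. Inserting \eqref{eq:step}, and then \eqref{eq:true} and \eqref{eq:copy}, we get
\begin{align*}
\log n&\ge\kappa+(\ell-1)\Ent(t_0\mid u)+(L-\ell)\eta-L\,\Ent(t_1\mid u)\\
&\ge\kappa+(\ell-1)(2\gamma-2)+(L-\ell)(\gamma-2)-L(\kappa-\gamma+4)\\
&=(\ell^2-2)\gamma-(L-1)\kappa-(6L-2).
\end{align*}
Now $L-1=(\ell^2-2)\theta$ and $6L-2\le3(\ell^2-2)$. Thus $g\le8\,n^{1/(\ell^2-2)}k^\theta$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $(x,f)$ be optimal. It remains feasible, with the same cost $Z$, if only some of the terminals are required. So Lemmas~\ref{lemma:sqrt} and~\ref{lemma:entropy} apply to every nonempty subset of $K$. They show that among any $k'\le k$ terminals, some number $a\ge1$ can be connected to $r$ at cost at most
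\[
a\cdot AZ\,(k')^{\theta-1}\le AZ\sum_{i=k'-a+1}^{k'}i^{\theta-1}.
\]
Here we may take $A=7$ and $\theta=1/2$, or else $A=56\log(2k)\,n^{1/(\ell^2-2)}$ and $\theta$ as in Lemma~\ref{lemma:entropy}. We connect these terminals, and repeat with the remaining ones. The total cost is at most
\[
AZ\sum_{i=1}^ki^{\theta-1}\le\frac{Ak^\theta}\theta\,Z.
\]
The first choice gives $14\sqrt k\,Z$. The second gives the other bound of the theorem, because $56/\theta\le196$.
\end{proof}

\section{Future Directions}

The optimal exponent of $n$ in the integrality gap of \eqref{FLP} lies between $0.1046$ and $3/7$. Its value remains open, and we do not expect either bound to be tight. A related question concerns the least $C$ for which instances with $n\le k^C$ can have gap $k^{1/2-\epsilon}$. Our results place it between $\Omega(1/\epsilon)$ and $O(\epsilon^{-2}\log(1/\epsilon))$. Finally, our instances have at most seven levels, so a constant number of rounds of a hierarchy reduces their gap to $O(\log k)$ \cite{Rot11,FKK14}. They therefore leave open the question of \cite{LL22} whether a polynomial gap survives every constant number of rounds.

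\end{document}
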